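\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\mm}{{\mathfrak M}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\e}{{\rm e}}
\newcommand{\ri}{{\rm i}}
\newcommand{\rd}{{\rm d}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}

\begin{document}

\title{A short proof of convergence to the asymptotic state\\
for repeated and continuous interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-1cm}

\begin{abstract}
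A small quantum system $\cS$ is in permanent contact with a Fermi reservoir $\cR$ and meets, one after the other, the elements of a chain $\cC$. Bruneau, Joye and Merkli proved that, under a Fermi golden rule condition, all normal initial states lead to the same asymptotic state, and they expressed that state through a spectrally deformed reduced propagator. We give a simpler proof of their theorem, with the same hypotheses and conclusions.

Seen from $\cS$, the dynamics is the iteration of a single bounded operator. One commutation relation links this operator to the reduced propagator, and weak compactness then gives convergence for all normal states at once. The initial state is never approximated, and there are no remainder terms to estimate.
\end{abstract}

\section{Introduction}

Resonance theory derives the long time behaviour of an open quantum system from the spectrum of a deformed generator of its dynamics. For a finite system coupled to thermal reservoirs, Jak\v si\'c and Pillet used complex translations to prove return to equilibrium \cite{JP1}. They later introduced the $C$-Liouville operator to construct non-equilibrium steady states \cite{JP2}; see also \cite{MMS}. In these works the system and its environment are coupled at all times.

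In a repeated interaction model the environment is instead a chain $\cC=\cE_1+\cE_2+\cdots$ of independent elements, each of which meets the system once. The standard example is the one-atom maser \cite{MWM}. The asymptotics of such a model is governed by the powers of a \emph{reduced dynamics operator} $M$ \cite{BJM1}. Bruneau, Joye and Merkli \cite{BJM2} treated a system coupled to environments of both kinds (the model is reviewed in \cite[Section 7.2]{BJM3}). Their main theorem says that a spectral condition on a complex translate $M_\theta$ of $M$ forces convergence to an asymptotic state.

The difficulty is to pass from $M_\theta$, which acts on $\cS+\cR$ only, to an arbitrary normal state of $\cS+\cR+\cC$. The proof in \cite{BJM2}, the only one we know of, first separates out the free evolution of the idle elements. It then approximates the initial state by means of an operator in the commutant, localized on finitely many elements, and applies a factorization result from \cite{BJM1}. Finally it inserts a spectral cutoff, deforms the propagators of those elements, and removes three remainders by successive limits.

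The purpose of this note is to replace these steps by an exact identity. In a frame attached to $\cS$, one time step is given by a fixed bounded operator $Z$. If $P_n$ is the projection which puts all elements beyond the $n$-th in their reference state, then
\begin{equation}\label{key0}
P_{n+1}Z=ZP_n,\qquad\text{and hence}\qquad P_nZ^{n+k}=Z^nM^kP_0 .
\end{equation}
So the weak limit of $M^k$ determines how any cluster point of the evolved observables acts on the reference vector. That vector is separating, so there is only one cluster point, and compactness finishes the proof.

Several ideas are borrowed. The description of a quantum Markov chain as a coupling followed by a shift goes back to K\"ummerer \cite{K}; see also \cite{KM,G}. Increasing projections were used by Arveson \cite{Ar} to lift loss of memory from a completely positive semigroup to its dilations, and Proposition \ref{lift} is in that spirit. The two facts we need about the $C$-Liouville operator, Lemmas \ref{implement} and \ref{deform}, come from \cite{JP2,BJM1,BJM2}, and testing against entire vectors is customary in resonance theory. We include proofs of all of these. Our contribution is the reduction in Section \ref{sec:rdo} and the resulting proof of the theorem.

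\subsection{Description of the model}

The setting is that of \cite{BJM2}. Scalar products are linear in the second argument, and tensor factors $\one$ are omitted. Each constituent $\#=\cS,\cR,\cE$ comes with a von Neumann algebra $\mm_\#$ on a Hilbert space $\cH_\#$, a cyclic and separating unit vector $\Psi_\#$, and a self-adjoint Liouville operator $L_\#$ such that
\[
L_\#\Psi_\#=0,\qquad \e^{\ri tL_\#}\mm_\#\e^{-\ri tL_\#}=\mm_\#\quad(t\in\R).
\]
The space $\cH_\cS$ is finite dimensional, while $\cH_\cE$ need not be. The reservoir is a free Fermi gas in the Araki--Wyss representation. Thus $\cH_\cR$ is the antisymmetric Fock space over $L^2(\R,\rd s;\mathfrak G)$, with $\mathfrak G$ an auxiliary Hilbert space, $\Psi_\cR$ is the vacuum, and $L_\cR=\rd\Gamma(s)$. The algebra $\mm_\cR$ is generated by the thermal field operators, whose explicit form will play no role.

Let $\cH_\cC=\bigotimes_{k\ge1}\cH_\cE$, the product being taken along $\Psi_\cC=\bigotimes_{k\geq1}\Psi_\cE$. We set $\cH_{\cS\cR}=\cH_\cS\otimes\cH_\cR$, $\mm_{\cS\cR}=\mm_\cS\otimes\mm_\cR$ and
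\[
\cH=\cH_{\cS\cR}\otimes\cH_\cC,\qquad
\mm=\mm_{\cS\cR}\otimes\bigotimes_{k\ge1}\mm_\cE,\qquad
\Psi_0=\Psi_\cS\otimes\Psi_\cR\otimes\Psi_\cC .
\]
The vector $\Psi_0$ is cyclic and separating for $\mm$. The free Liouville operator $L_0=L_\cS+L_\cR+\sum_kL_{\cE_k}$ generates the product of the free evolutions.

The range of $P_{\cS\cR}=\one\otimes|\Psi_\cC\ket\bra\Psi_\cC|$ is identified with $\cH_{\cS\cR}$, so that $\Psi_0$ is identified with $\Psi_\cS\otimes\Psi_\cR$. For $X\in\mm$, the compression $P_{\cS\cR}XP_{\cS\cR}$ commutes with $\mm_{\cS\cR}'$. It is therefore an element of $\mm_{\cS\cR}$.

Given self-adjoint $V_{\cS\cR}\in\mm_\cS\otimes\mm_\cR$ and $V_{\cS\cE}\in\mm_\cS\otimes\mm_\cE$, and $\lambda=(\lambda_1,\lambda_2)\in\R^2$, the interaction is
\[
V=\lambda_1V_{\cS\cR}+\lambda_2V_{\cS\cE}.
\]
We write $V_j$ for $V$ acting on $\cS+\cR+\cE_j$, and $L_j=L_0+V_j$. Each interaction lasts for a time $\tau>0$. After $m$ interactions, an observable $X\in\mm$ has become
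\[
\alpha^m(X)=\e^{\ri\tau L_1}\cdots\e^{\ri\tau L_m}\,X\,\e^{-\ri\tau L_m}\cdots\e^{-\ri\tau L_1}.
\]

\subsection{Convergence to the asymptotic state}

Fix integers $l,r\ge0$ and operators $A_{\cS\cR}\in\mm_{\cS\cR}$ and $B_{-l},\dots,B_r\in\mm_\cE$. Let $\vartheta_k(B)$ denote $B$ acting on the $k$-th element of the chain. The corresponding \emph{instantaneous observable} is
\begin{equation}\label{inst}
O_m=A_{\cS\cR}\otimes_{j=-l}^{r}\vartheta_{m+j}(B_j),\qquad m\ge l+1 .
\end{equation}

Let $J$ and $\Delta$ be the modular data of $(\mm_{\cS\cR}\otimes\mm_\cE,\Psi_\cS\otimes\Psi_\cR\otimes\Psi_\cE)$. The first hypothesis is the following.
\begin{itemize}
\item[{\bf H1}] For all $\lambda$, $\Delta^{1/2}V\Delta^{-1/2}\in\mm_{\cS\cR}\otimes\mm_\cE$.
\end{itemize}
It allows us to define the bounded operators
\[
V'=J\Delta^{1/2}V\Delta^{-1/2}J,\qquad W=V-V'=\lambda_1W_{\cS\cR}+\lambda_2W_{\cS\cE}.
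\]
Since $J$ and $\Delta$ are tensor products, $W_{\cS\cR}$ acts trivially on $\cE$ and $W_{\cS\cE}$ acts trivially on $\cR$. Let $V'_j$ and $W_j$ be the copies acting on $\cS+\cR+\cE_j$. The \emph{$C$-Liouville operators} and the \emph{reduced dynamics operator} are
\[
K_j=L_0+W_j,\qquad M=P_{\cS\cR}\,\e^{\ri\tau K_1}P_{\cS\cR}\quad\text{on }\cH_{\cS\cR}.
\]

For $\theta\in\R$, let $T(\theta)$ be the second quantization of the translation $f(s)\mapsto f(s-\theta)$. This unitary group acts on $\cH_\cR$ only. With $N$ the number operator of $\cR$, it satisfies
\begin{equation}\label{transl}
T(\theta)\Psi_0=\Psi_0,\qquad T(\theta)^{-1}\e^{\ri tL_0}T(\theta)=\e^{\ri tL_0}\e^{\ri t\theta N}.
\end{equation}
Fix $\theta_0>0$ and let $\kappa=\{\theta\in\C:0<{\rm Im}\,\theta<\theta_0\}$. We use the following terms.
\begin{itemize}
\item A vector $\eta$ is \emph{analytic} if $T(\theta)^{-1}\eta$ extends from $\R$ to a function $\eta_\theta$ which is continuous on $\kappa\cup\R$ and holomorphic in $\kappa$. We also write $T(\theta)^{-1}\eta$ for $\eta_\theta$.
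\item An observable $X\in\mm$ is \emph{analytic} if the vector $X\Psi_0$ is. For $O_m$, this does not depend on $m$.
\item A bounded operator $Y$ is \emph{translation analytic} if $T(\theta)^{-1}YT(\theta)$ extends from $\R$ to a function $Y_\theta$ which is bounded and strongly continuous on $\kappa\cup\R$ and holomorphic in $\kappa$.
\end{itemize}
By Schwarz reflection, such extensions are unique.
\begin{itemize}
\item[{\bf H2}] For some $\theta_0>0$, the operator $W_{\cS\cR}$ is translation analytic.
\end{itemize}
Under H1 and H2, $M$ is translation analytic (Lemma \ref{deform}), so the Fermi golden rule condition below makes sense.
\begin{itemize}
\item[{\bf FGR}] There are $\theta_1\in\kappa$ and $\lambda_0>0$ such that, whenever $0<|\lambda|<\lambda_0$, the number $1$ is an isolated, algebraically simple eigenvalue of $M_{\theta_1}$, and the rest of the spectrum of $M_{\theta_1}$ lies in the open unit disk.
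\end{itemize}

\begin{thm}[Bruneau, Joye and Merkli {\cite[Theorem 1.1]{BJM2}}]\label{main}
Suppose that H1, H2 and FGR hold, and let $0<|\lambda|<\lambda_0$. There is a state $\rho_{+,\lambda}$ on $\mm_{\cS\cR}$ such that, for every normal state $\rho$ on $\mm$ and every analytic instantaneous observable \eqref{inst},
\begin{equation}\label{limit}
\lim_{m\to\infty}\rho\big(\alpha^m(O_m)\big)
=\rho_{+,\lambda}\big(P_{\cS\cR}\,\alpha^{l+1}(O^-)\,P_{\cS\cR}\big)\prod_{j=1}^r\bra\Psi_\cE|B_j\Psi_\cE\ket ,
\end{equation}
where $O^-=A_{\cS\cR}\otimes_{j=-l}^0\vartheta_{l+1+j}(B_j)$. For every analytic $A\in\mm$,
\begin{equation}\label{repr}
\rho_{+,\lambda}(P_{\cS\cR}AP_{\cS\cR})=\bra\psi^*|T(\theta_1)^{-1}P_{\cS\cR}AP_{\cS\cR}\,\Psi_\cS\otimes\Psi_\cR\ket ,
\end{equation}
where $\psi^*$ is the unique vector with $(M_{\theta_1})^*\psi^*=\psi^*$ and $\bra\psi^*|\Psi_0\ket=1$.
\end{thm}

\noindent{\it Remark.} The constant $\lambda_0$ is the one in FGR; no further smallness is required. The proof works for any single value of $\lambda$ at which the spectral condition holds.

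\medskip
The reduced evolution of $\cS+\cR$ is obtained along the way.

\begin{cor}\label{cor}
Under the same hypotheses, $\rho(\alpha^m(A))\to\rho_{+,\lambda}(A)$ for every normal state $\rho$ on $\mm$ and every analytic $A\in\mm_{\cS\cR}$.
\end{cor}

\section{Proof of Theorem \ref{main}}

Sections \ref{sec:gen} and \ref{sec:rdo} use only H1. Hypotheses H2 and FGR enter in Section \ref{sec:an}.

\subsection{Generator of the dynamics}\label{sec:gen}

Put $G_j=\e^{\ri\tau K_j}$. Since $W_j$ is bounded, $G_j$ is given by the Dyson series
\begin{equation}\label{dyson}
G_j=\sum_{n\ge0}\ri^n\int_{0\le t_1\le\dots\le t_n\le\tau}
\e^{\ri t_1L_0}\,W_j\,\e^{\ri(t_2-t_1)L_0}\cdots W_j\,\e^{\ri(\tau-t_n)L_0}\,\rd t_1\cdots\rd t_n .
\end{equation}
The integrals are strong, the term $n=0$ is $\e^{\ri\tau L_0}$, and the sum converges in norm. Each property of $G_j$ that we need will be checked on the two building blocks $\e^{\ri tL_0}$ and $W_j$.

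\begin{lem}\label{implement}
We have $G_j\Psi_0=\Psi_0$. For $X\in\mm$, we have $\alpha^m(X)\in\mm$ and
\[
\alpha^m(X)\Psi_0=G_1\cdots G_mX\Psi_0 .
\]
\end{lem}

\begin{proof}
By H1 and Tomita's theorem, $V_j'$ commutes with $\mm$. Let $\Psi=\Psi_\cS\otimes\Psi_\cR\otimes\Psi_\cE$. Then $V'\Psi=J\Delta^{1/2}V\Psi=V^*\Psi=V\Psi$, so $V_j'\Psi_0=V_j\Psi_0$. Hence, for all $X\in\mm$,
\[
W_jX\Psi_0=[V_j,X]\Psi_0,\qquad
\e^{\ri tL_0}X\Psi_0=\alpha_0^t(X)\Psi_0,
\]
where $\alpha_0^t(X)=\e^{\ri tL_0}X\e^{-\ri tL_0}\in\mm$. Applying \eqref{dyson} to $X\Psi_0$ gives $G_jX\Psi_0=\widetilde X\Psi_0$, with
\[
\widetilde X=\sum_{n\geq0}\ri^n\int_{0\le t_1\le\dots\le t_n\le\tau}
\big[\alpha_0^{t_1}(V_j),\dots\big[\alpha_0^{t_n}(V_j),\alpha_0^\tau(X)\big]\dots\big]\,\rd t_1\cdots\rd t_n\ \in\mm .
\]
This is the usual Dyson series of $\e^{\ri\tau L_j}X\e^{-\ri\tau L_j}$ \cite[Section 5.4.1]{BR}. Taking $X=\one$ gives the first claim, and iterating gives the others.
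\end{proof}

\subsection{Reduced dynamics operator}\label{sec:rdo}

Let $\Sigma$ be the isometry of $\cH$ which inserts a fresh element at the head of the chain:
\[
\Sigma\,(\phi\otimes\chi_1\otimes\chi_2\otimes\cdots)=\phi\otimes\Psi_\cE\otimes\chi_1\otimes\chi_2\otimes\cdots,\qquad\phi\in\cH_{\cS\cR}.
\]
For $n\ge0$, let $P_n$ be the projection which acts as $|\Psi_\cE\ket\bra\Psi_\cE|$ on each element of index larger than $n$, and trivially on the other factors. Then $P_0=P_{\cS\cR}$, the $P_n$ increase strongly to $\one$, and
\[
P_{n+1}\Sigma=\Sigma P_n,\qquad \Sigma P_0=P_0 .
\]
Because $L_\cE\Psi_\cE=0$, the free evolution $\e^{\ri tL_0}$ commutes with $\Sigma$ and with every $P_n$. Moreover $W_{j+1}\Sigma=\Sigma W_j$, and $W_j$ commutes with $P_n$ when $n\ge j$. So \eqref{dyson} gives
\begin{equation}\label{comm}
G_{j+1}\Sigma=\Sigma G_j,\qquad P_nG_j=G_jP_n\quad(n\ge j).
\end{equation}
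We define the bounded operator
\[
Z=G_1\Sigma .
\]
It satisfies $Z\Psi_0=\Psi_0$. The next lemma says that $Z$ advances time by one step, and that its powers are controlled by those of $M$.

\begin{lem}\label{shift}
For all $k,m,n\ge0$,
\begin{align}
Z^kG_1\cdots G_m&=G_1\cdots G_{m+k}\,\Sigma^k,\label{step}\\
P_nZ^{n+k}&=Z^nM^kP_0 .\label{key}
\end{align}
\end{lem}

\begin{proof}
By \eqref{comm}, $ZG_1\cdots G_m=G_1\cdots G_{m+1}\Sigma$, and \eqref{step} follows by iteration. Next,
\[
P_{n+1}Z=G_1P_{n+1}\Sigma=ZP_n .
\]
In particular $P_0Z=P_0P_1Z=P_0ZP_0=P_0G_1P_0=MP_0$. Therefore $P_nZ^{n+k}=Z^nP_0Z^k=Z^nM^kP_0$.
\end{proof}

By an \emph{orbit} we mean a norm bounded sequence $(X_k)_{k\ge0}$ in $\mm$ such that $X_k\Psi_0=Z^kX_0\Psi_0$ for all $k$. Lemma \ref{implement} and \eqref{step} provide two kinds of orbits:
\begin{itemize}
\item[(a)] $X_k=\alpha^k(A)$ with $A\in\mm_{\cS\cR}$. Here we take $m=0$ and use $\Sigma^kA\Psi_0=A\Psi_0$.
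\item[(b)] $X_k=\alpha^{l+1+k}(O_{l+1+k})$. Here we take $m=l+1$ and use $\Sigma^kO_{l+1}\Psi_0=O_{l+1+k}\Psi_0$.
\end{itemize}

\begin{prop}\label{lift}
Let $(X_k)$ be an orbit and let $c\in\C$. If $M^kP_0X_0\Psi_0\to c\Psi_0$ weakly, then $\rho(X_k)\to c$ for every normal state $\rho$ on $\mm$.
\end{prop}

\begin{proof}
Fix $n$. By \eqref{key} and the boundedness of $Z^n$,
\[
P_nX_{n+k}\Psi_0=Z^nM^kP_0X_0\Psi_0\ \longrightarrow\ cZ^n\Psi_0=c\Psi_0\qquad\text{weakly, as }k\to\infty .
\]
Hence any $\sigma$-weak cluster point $X\in\mm$ of $(X_k)$ satisfies $P_nX\Psi_0=c\Psi_0$ for every $n$. Letting $n\to\infty$ gives $X\Psi_0=c\Psi_0$, and so $X=c\one$, because $\Psi_0$ is separating. Closed balls of $\mm$ are $\sigma$-weakly compact, so $X_k\to c\one$ $\sigma$-weakly. Normal states are $\sigma$-weakly continuous, and the claim follows.
\end{proof}

\subsection{Translation analyticity}\label{sec:an}

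It follows from the definitions that a product of translation analytic operators is translation analytic, with $(YY')_\theta=Y_\theta Y'_\theta$. Likewise, such an operator maps analytic vectors to analytic vectors, with $(Y\eta)_\theta=Y_\theta\eta_\theta$. A bounded operator which commutes with $T$, such as $P_0$ or $W_{\cS\cE}$, is translation analytic with constant extension.

\begin{lem}\label{deform}
The operators $G_j$ and $M$ are translation analytic, and $M_\theta\Psi_0=\Psi_0$ for all $\theta\in\kappa\cup\R$.
\end{lem}

\begin{proof}
By H2, $W_j$ is translation analytic. Let $w=\sup_\theta\|(W_j)_\theta\|$. By \eqref{transl}, for real $\theta$ the conjugation of \eqref{dyson} by $T(\theta)$ replaces $W_j$ with $(W_j)_\theta$, and each $\e^{\ri tL_0}$ with $\e^{\ri tL_0}\e^{\ri t\theta N}$.

Only times $t\ge0$ occur. For these, $\e^{\ri t\theta N}$ is a contraction on $\kappa\cup\R$, strongly continuous in $(t,\theta)$ and holomorphic in $\kappa$. So the $n$-th integral is strongly continuous on $\kappa\cup\R$, is holomorphic in $\kappa$ by the theorems of Fubini and Morera, and has norm at most $(\tau w)^n/n!$. The series converges uniformly, and its sum is the required extension $(G_j)_\theta$.

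It follows that $M=P_0G_1P_0$ is translation analytic. Finally, $M_\theta\Psi_0=\Psi_0$ holds for real $\theta$, hence in $\kappa$ by uniqueness of the extension.
\end{proof}

Now let $0<|\lambda|<\lambda_0$. By FGR, the Riesz projection of $M_{\theta_1}$ at $1$ has rank one, and by Lemma \ref{deform} its range is $\C\Psi_0$. It is thus equal to $|\Psi_0\ket\bra\psi^*|$, with $\psi^*$ as in Theorem \ref{main}. On the complementary spectral subspace, $M_{\theta_1}$ has spectral radius less than $1$. Therefore
\begin{equation}\label{power}
M_{\theta_1}^k\longrightarrow|\Psi_0\ket\bra\psi^*|\qquad\text{in norm.}
\end{equation}

\begin{prop}\label{conv}
Let $(X_k)$ be an orbit with $X_0$ analytic. For every normal state $\rho$ on $\mm$,
\begin{equation}\label{orbitlimit}
\lim_{k\to\infty}\rho(X_k)=\bra\psi^*|T(\theta_1)^{-1}P_0X_0\Psi_0\ket .
\end{equation}
\end{prop}

\begin{proof}
The vector $\eta=P_0X_0\Psi_0$ is analytic. Let $c=\bra\psi^*|\eta_{\theta_1}\ket$. By Proposition \ref{lift}, it is enough to show that $M^k\eta\to c\Psi_0$ weakly.

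By \eqref{key} with $n=0$, we have $M^k\eta=P_0X_k\Psi_0$, which is a bounded sequence. So we need only test it against the vectors $\phi\in\cH_{\cS\cR}$ for which $\phi_\theta=T(\theta)^{-1}\phi$ extends to an entire function. These are dense, by the spectral theorem for the group $T$. For such $\phi$,
\[
\bra\phi\,|\,M^k\eta-c\Psi_0\ket=\bra\phi_{\bar\theta}\,|\,M_\theta^k\eta_\theta-c\Psi_0\ket .
\]
Indeed, this holds for real $\theta$ by unitarity, and it extends to $\kappa$ because the right side is continuous on $\kappa\cup\R$ and holomorphic in $\kappa$. At $\theta=\theta_1$, the right side tends to zero by \eqref{power}.
\end{proof}

\subsection{Convergence to the asymptotic state}

It remains to put \eqref{orbitlimit} in the form stated in the theorem.

\medskip
\noindent{\it The state $\rho_{+,\lambda}$.} The set of states on $\mm_{\cS\cR}$ is weak-$*$ compact. Let $\rho_{+,\lambda}$ be a cluster point of the sequence of states $A\mapsto\bra\Psi_0|\alpha^k(A)\Psi_0\ket$. If $A\in\mm_{\cS\cR}$ is analytic, Proposition \ref{conv} applies to the orbit (a). Taking first $\rho=\bra\Psi_0|\cdot\Psi_0\ket$ and then an arbitrary normal $\rho$, we obtain
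\[
\rho_{+,\lambda}(A)=\bra\psi^*|T(\theta_1)^{-1}A\Psi_0\ket=\lim_{k\to\infty}\rho\big(\alpha^k(A)\big).
\]
This proves Corollary \ref{cor}. If $A\in\mm$ is analytic, then so is $P_0AP_0\in\mm_{\cS\cR}$, since $P_0AP_0\Psi_0=P_0A\Psi_0$. This proves \eqref{repr}.

\medskip
\noindent{\it Instantaneous observables.} Let $O_m$ be analytic and consider the orbit (b). Its first term $X_0=\alpha^{l+1}(O_{l+1})$ satisfies
\[
X_0\Psi_0=G_1\cdots G_{l+1}O_{l+1}\Psi_0 ,
\]
so it is analytic by Lemma \ref{deform}. Proposition \ref{conv} and \eqref{repr} give
\begin{equation}\label{almost}
\lim_{m\to\infty}\rho\big(\alpha^m(O_m)\big)=\rho_{+,\lambda}(P_0X_0P_0).
\end{equation}
Let $b=\prod_{j=1}^r\bra\Psi_\cE|B_j\Psi_\cE\ket$, so that $P_{l+1}O_{l+1}\Psi_0=b\,O^-\Psi_0$. Using $P_0=P_0P_{l+1}$ and \eqref{comm}, we find
\[
P_0X_0\Psi_0=P_0G_1\cdots G_{l+1}P_{l+1}O_{l+1}\Psi_0=b\,P_0\,\alpha^{l+1}(O^-)\Psi_0 .
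\]
The elements $P_0X_0P_0$ and $b\,P_0\alpha^{l+1}(O^-)P_0$ of $\mm_{\cS\cR}$ thus agree on the separating vector $\Psi_\cS\otimes\Psi_\cR$, so they are equal. Substituting into \eqref{almost} gives \eqref{limit}, and Theorem \ref{main} is proved. \qed

\end{document}
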